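\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\ch}{\mathcal H}

\begin{document}

\title[Stability thresholds for Boussinesq and KGZ waves]
{An elementary proof of the stability thresholds for periodic waves of the Boussinesq equation and the KGZ system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the characterization, due to Hakkaev, Stanislavova and Stefanov, of the linearly stable periodic waves of the Boussinesq equation ($p=2,3$) and of the Klein-Gordon-Zakharov system, for perturbations of the same period. A splitting by parity reduces the problem to the sign of one quadratic form. No index theory or numerical input is needed. For the KGZ system the proof also corrects the original statement: stable waves exist for every elliptic modulus.
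\end{abstract}

\maketitle

\section{Introduction}

This paper concerns spatially periodic traveling waves of two models which are of second order in time. They are the Boussinesq equation
\begin{equation}\label{bous}
u_{tt}+u_{xxxx}-u_{xx}+(f(u))_{xx}=0,
\end{equation}
with $f(u)=u^2/2$ (the case $p=2$) or $f(u)=u^3$ (the case $p=3$), and the Klein-Gordon-Zakharov (KGZ) system for real $u$ and $n$,
\begin{equation}\label{kgz}
u_{tt}-u_{xx}+u+nu=0,\qquad n_{tt}-n_{xx}=\tfrac12(u^2)_{xx}.
\end{equation}

Orbital stability for \eqref{bous} was studied by Bona and Sachs \cite{BS} for solitary waves and by Arruda \cite{Ar} for cnoidal waves. Hakkaev, Stanislavova and Stefanov \cite{HSS} gave necessary and sufficient conditions for the linear stability of three explicit families of periodic waves of \eqref{bous} and \eqref{kgz}. Their proof rests on the criterion of Stanislavova and Stefanov \cite{SS}, which uses Shkalikov's index theorem for operator pencils and a separate analysis at the critical speed. To apply it, they determine the kernel and the Morse index of each linearized operator, and they read the signs of several expressions in elliptic integrals from graphs.

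More general theories have appeared since. Bronski, Johnson and Kapitula \cite{BJK} proved an index formula for quadratic pencils and applied it to periodic waves of \eqref{bous}, under a nondegeneracy condition which excludes the critical speed. Benzoni-Gavage, Mietka and Rodrigues \cite{BMR} gave criteria in terms of the Hessian of an action integral, and Lin and Zeng \cite{LZ1,LZ2} developed an index theory for linear Hamiltonian PDE. In each approach, the signs for a given family of waves remain to be found.

We prove the three theorems of \cite{HSS} directly, critical speeds included. Two of the statements need corrections, which are explained in Section \ref{sec:main}. Besides basic facts on self-adjoint operators, we use only Sturm's oscillation theorem and the table formulas listed in Section \ref{sec:waves}. There are two simplifications. First, the linearized operator is nonnegative on functions of one parity. Eliminating that component leaves an operator which is monotone in the square of the spectral parameter, and this gives stability and instability at once. Second, the elliptic integrals enter through three products which solve the Darboux-Halphen system, so each threshold and each sign takes a few lines.

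The tools have a history. The threshold in Proposition \ref{prop} is that of \cite{SS}; our contribution is its short proof in the presence of a reflection symmetry. Eliminating a nonnegative block goes back to Vakhitov and Kolokolov \cite{VK}, and a general theory of such block systems is in \cite{LZ2}. Following the lowest eigenvalue of a monotone family is a standard device, used for another purpose in \cite[Proposition 3]{HSS}. Writing the criterion as a slope along a curve of profiles is familiar from \cite{VK,GSS}. The Lam\'e eigenfunctions in Lemma \ref{lame} and the Darboux-Halphen system (see \cite{Oh}) are classical.

Section \ref{sec:waves} lists the waves and Section \ref{sec:results} states the results. Section \ref{sec:prelim} contains the stability criterion and two lemmas. These are applied to \eqref{bous} in Section \ref{sec:bous} and to \eqref{kgz} in Section \ref{sec:kgz}.

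\section{The periodic traveling waves}\label{sec:waves}

For a speed $c\in(-1,1)$ and a modulus $\ka\in(0,1)$, put
\[
w=1-c^2,\qquad r=1-\ka^2,\qquad \si=2-\ka^2 .
\]
Let $K,E$ be the complete elliptic integrals of modulus $\ka$, and let $D(y)=\operatorname{dn}(y;\ka)$. We take the following facts from \cite{BF}. The function $D$ is positive, even and $2K$ periodic, with $D'<0$ on $(0,K)$. Moreover,
\begin{gather}
(D')^2=(1-D^2)(D^2-r),\qquad D(y)D(K-y)=\sqrt r,\label{dn}\\
\int_0^K D=\frac\pi2,\qquad \int_0^K D^2=E,\qquad
\frac{dK}{d\ka}=\frac{E-rK}{\ka r},\qquad \frac{dE}{d\ka}=\frac{E-K}{\ka}.\label{KE}
\end{gather}
The first identity in \eqref{dn} gives
\begin{equation}\label{power}
(D^j)''=j^2\si D^j-j(j+1)D^{j+2}-j(j-1)rD^{j-2}.
\end{equation}
The three families below are those of \cite{HSS}, written in terms of $D$. In each of them, $c$ and $\ka$ are independent parameters which determine $\al>0$ and the period $T=2K/\al$. The profile equations follow from \eqref{power} with $j=1,2$.

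\subsection{Waves of the Boussinesq equation}
The function $u=\vp(x-ct)$ solves \eqref{bous} if
\begin{equation}\label{prof}
-\vp''+w\vp-f(\vp)=0.
\end{equation}
For $p=2$ we consider the cnoidal waves
\begin{equation}\label{wave2}
\vp=w-4\si\al^2+12\al^2D^2(\al x),\qquad w=4\al^2\sqrt{1-\ka^2+\ka^4},
\end{equation}
and for $p=3$ the dnoidal waves
\begin{equation}\label{wave3}
\vp=\pm\sqrt2\,\al D(\al x),\qquad w=\si\al^2.
\end{equation}

\subsection{Waves of the KGZ system}
The pair $(u,n)=(\vp,\psi)(x-ct)$ solves \eqref{kgz} if
\begin{equation}\label{profk}
-w\vp''+(1+\psi)\vp=0,\qquad (w\psi+\tfrac12\vp^2)'=0.
\end{equation}
We consider the solutions
\begin{equation}\label{wavek}
\vp=2w\al D(\al x),\qquad \psi=-\frac{\vp^2}{2w},\qquad w\si\al^2=1.
\end{equation}

\section{Results}\label{sec:results}

All function spaces consist of complex valued $T$ periodic functions. We write $\overline g$ for the mean value of $g$ and $L^2_0$ for the subspace of $L^2$ where $\overline g=0$. For $g\in L^2_0$, $\p_x^{-1}g$ is the primitive of mean zero.

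\subsection{The linear stability problems}
Linearize in the frame moving with the wave, and look for a perturbation $e^{\la t}v$ of $u$, together with $e^{\la t}h$ of $n$ in the KGZ case. Let $\la\ne0$. Integration over a period shows that $\overline v=0$ for \eqref{bous} and $\overline h=0$ for \eqref{kgz}. So we may put $\Phi=\p_x^{-1}v$ and $\Phi=(v,\p_x^{-1}h)$ respectively. Both problems then take the form
\begin{equation}\label{pencil}
\la^2\Phi-2c\la\Phi'+\ch\Phi=0,\qquad \Phi\in\operatorname{Dom}\ch\subset X.
\end{equation}
For the Boussinesq equation, $X=L^2_0$, $\operatorname{Dom}\ch=H^4\cap X$ and
\begin{equation}\label{Hb}
\ch=-\p_x\cL\p_x,\qquad \cL=-\p_x^2+w-f'(\vp).
\end{equation}
For the KGZ system, $X=L^2\times L^2_0$, $\operatorname{Dom}\ch=(H^2\times H^2)\cap X$ and
\begin{equation}\label{Hk}
\ch(v,z)=\big(-wv''+(1+\psi)v+\vp z',\ -(\vp v+wz')'\big).
\end{equation}
In both cases $\ch$ is self-adjoint and bounded below, its resolvent is compact, and its form domain embeds continuously in $H^1$.

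As in \cite{HSS}, the wave is \emph{linearly unstable} if \eqref{pencil} has a solution $\Phi\neq0$ with $\operatorname{Re}\la>0$, and \emph{linearly stable} otherwise.

\subsection{Statement of the main results}\label{sec:main}
Let $c\in(-1,1)$ and $\ka\in(0,1)$.

\begin{theorem}\label{t1}
For $f(u)=u^3$, the wave \eqref{wave3} is linearly stable if and only if
\[
|c|\ge\sqrt{\frac{M}{4+M}},\qquad\text{where}\quad
M=\frac{(4E-\pi^2/K)(\si E-2rK)}{\si(E^2-rK^2)}>0.
\]
\end{theorem}

\begin{theorem}\label{t2}
For $f(u)=u^2/2$, the wave \eqref{wave2} is linearly stable if and only if
\[
|c|\ge\sqrt{\frac{\widetilde F}{4+\widetilde F}},\qquad\text{where}\quad
\widetilde F=\frac{(2\si EK-rK^2-3E^2)^2}{3\sqrt{1-\ka^2+\ka^4}\,KE(K-E)(E-rK)}>0.
\]
\end{theorem}

\begin{theorem}\label{t3}
The KGZ wave \eqref{wavek} is linearly stable if and only if
\[
|c|\ge\frac1{\sqrt{1+4N}},\qquad\text{where}\quad
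N=\frac{\ka^4K^2(E^2-rK^2)}{4(K-E)^2(E-rK)^2}>0.
\]
\end{theorem}

\noindent{\bf Remarks.} We compare with the arXiv text of \cite{HSS}; we have not examined the journal version.
\begin{enumerate}
\item In \cite[Theorem 1]{HSS} the denominator of $M$ has $E^2-rK$ in place of $E^2-rK^2$. This is a misprint: the square is present in the computation of $\dpr{\cL^{-1}\vp}{\vp}$ there.

\item Our $\widetilde F$ is the function of \cite[Theorem 2]{HSS} in closed form. This is checked in Section \ref{sec:p2}.

\item Our $N$ is the quantity defined in \cite{HSS}, namely $-w\dpr{\ch^{-1}\Phi_0'}{\Phi_0'}/\|\Phi_0\|^2$, where $\Phi_0$ is the translation mode. Theorem 3 there makes $\ka>\ka_0=0.937095\ldots$ an additional necessary condition for stability, on the grounds that $N$ changes sign at $\ka_0$. \emph{That part of the statement is false}, since $N>0$ for all $\ka$. In \cite[Section 6.1]{HSS}, the last expression for the constant $c_1$ has $\si E^2$ in its numerator, while the preceding line gives $2\si E^2$. Numerically, this slip lowers $N(\ka_0)$ from about $0.4835$ to $0$, which accounts for the discrepancy.

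\item As $\ka\to1$ we have $E\to1$, $K\to\infty$ and $rK^2\to0$. The three thresholds therefore tend to $\sqrt2/2$, $1/2$ and $\sqrt2/2$, the values for solitary waves in \cite{SS}.

\item Substituting $T=2K/\al$ turns each theorem into an explicit inequality between $T$ and a function of $\ka$. The monotonicity of those functions, which is observed from graphs in the discussion in \cite{HSS}, is not part of the theorems and is not treated here.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{A stability criterion}
Split $X=X_+\oplus X_-$ as follows. For the Boussinesq equation, $X_+$ and $X_-$ consist of the even and the odd functions. For the KGZ system, $X_+$ consists of the pairs (odd, even) and $X_-$ of the pairs (even, odd). The profiles are even, so $\ch=\ch_+\oplus\ch_-$, while $\p_x$ interchanges the two parities.

\begin{proposition}\label{prop}
Suppose that
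\begin{enumerate}
\item[(i)] $\ch_+\ge0$, and its kernel is spanned by some $\Phi_0\ne0$;
\item[(ii)] $\ch_-$ is not negative definite on any two-dimensional subspace;
\item[(iii)] some $\chi\in\operatorname{Dom}\ch_-$ satisfies $\ch\chi=\Phi_0'$ and $d:=\dpr{\chi'}{\Phi_0}>0$.
\end{enumerate}
Put $P=\|\Phi_0\|^2$. Then the wave is linearly stable if and only if $4c^2d\ge P$, that is, if and only if
\begin{equation}\label{m}
c^2\ge\frac m{4+m},\qquad\text{where}\quad m=\frac P{wd}.
\end{equation}
\end{proposition}

\begin{proof}
We first show that the wave is unstable exactly when the form
\[
q(u)=\dpr{\ch u}{u}+\frac{4c^2}{P}|\dpr{u'}{\Phi_0}|^2,\qquad u\in\operatorname{Dom}\ch_-,
\]
takes a negative value.

Let $\operatorname{Re}\la>0$ and $\mu=\la^2$. Then $\mu\notin(-\infty,0]$, so $\ch_++\mu$ is invertible. Write $\Phi=\Phi_++u$ with $\Phi_+\in X_+$ and $u\in X_-$. The $X_+$ component of \eqref{pencil} says that $\Phi_+=2c\la(\ch_++\mu)^{-1}u'$. Hence \eqref{pencil} has a nonzero solution if and only if there is a nonzero $u\in\operatorname{Dom}\ch_-$ with
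\[
S(\mu)u:=(\ch_-+\mu)u-4c^2\mu\,\p_x(\ch_++\mu)^{-1}u'=0.
\]
Complete $\Phi_0/\sqrt P$ to an orthonormal basis of $X_+$ by eigenvectors $e_j$ of $\ch_+$, with eigenvalues $h_j>0$. Then
\begin{equation}\label{key}
\dpr{S(\mu)u}{u}=q(u)+\mu\|u\|^2+4c^2\sum_j\frac{\mu}{\mu+h_j}|\dpr{u'}{e_j}|^2.
\end{equation}

Suppose that $S(\mu)u=0$ with $u\ne0$. The imaginary part of the right side of \eqref{key} is a positive multiple of $\operatorname{Im}\mu$. So $\mu$ is real, hence positive, and \eqref{key} gives $q(u)<0$.

Conversely, suppose that $q(u)<0$ for some $u$. The operator $Z=\p_x(\ch_++1)^{-1/2}$ is bounded from $X_+$ to $X_-$, and
\[
S(\mu)=\ch_-+\mu+4c^2\mu\, Z(\ch_++1)(\ch_++\mu)^{-1}Z^*.
\]
For $\mu>0$ this is a bounded, self-adjoint, norm continuous perturbation of $\ch_-$. Thus $S(\mu)$ has compact resolvent and its lowest eigenvalue is continuous in $\mu$. That eigenvalue is negative for small $\mu$, because \eqref{key} tends to $q(u)$ as $\mu\downarrow0$. It is positive for large $\mu$, because $S(\mu)\ge\ch_-+\mu$. So it vanishes at some $\mu>0$, and the wave is unstable.

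It remains to find the sign of $q$. By (iii), $\dpr{\ch u}{\chi}=-\dpr{u'}{\Phi_0}$ and $\dpr{\ch\chi}{\chi}=-d<0$. By (ii), the $2\times2$ matrix of the form $\dpr{\ch\,\cdot}{\cdot}$ on the vectors $\chi,u$ cannot have positive determinant. This means that $\dpr{\ch u}{u}\ge-|\dpr{u'}{\Phi_0}|^2/d$, whence
\[
q(u)\ge\Big(\frac{4c^2}P-\frac1d\Big)|\dpr{u'}{\Phi_0}|^2,
\]
with equality for $u=\chi$. Therefore $q\ge0$ if and only if $4c^2d\ge P$.
\end{proof}

\subsection{The Lam\'e operators}
The next lemma will give (i) and (ii) for all three families.

\begin{lemma}\label{lame}
For $\ell=2,3$, let $\Lambda_\ell=-\p_y^2+(\ell-1)^2\si-\ell(\ell+1)D^2$ act on $2K$ periodic functions. On odd functions $\Lambda_\ell\ge0$, with kernel spanned by $(D^{\ell-1})'$. On even functions $\Lambda_\ell$ has at most one negative eigenvalue, counted with multiplicity.
\end{lemma}

\begin{proof}
The odd and the even problems are the Dirichlet and the Neumann problems on $[0,K]$. By Sturm's theorem \cite[Chapter 8]{CL}, each has simple eigenvalues, and its $k$th eigenfunction has exactly $k-1$ zeros in $(0,K)$.

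Differentiating \eqref{power} with $j=\ell-1$ gives $\Lambda_\ell(D^{\ell-1})'=0$. The odd function $(D^{\ell-1})'$ has no zero in $(0,K)$, so it is the first Dirichlet eigenfunction.

Next, \eqref{power} gives
\begin{align*}
\Lambda_\ell D^{\ell-2}&=(2\ell-3)\si D^{\ell-2}-(4\ell-2)D^\ell,\\
\Lambda_\ell D^{\ell}&=\ell(\ell-1)rD^{\ell-2}-(2\ell-1)\si D^\ell.
\end{align*}
The determinant of this real $2\times2$ system is $-3\ka^4$ for $\ell=2$ and $-15\ka^4$ for $\ell=3$. So there is an even eigenfunction $D^{\ell-2}(a+bD^2)$ with a positive eigenvalue. It has at most one zero in $(0,K)$, where $D$ is strictly monotone. Hence the second Neumann eigenvalue is positive.
\end{proof}

\subsection{The elliptic integrals}
To obtain (iii), we shall vary $\ka$ \emph{with $T$ fixed}, so that $\al=2K/T$. A dot denotes the rescaled derivative
\[
\dot g=\ka rK^2\,\frac{\p g}{\p\ka}\qquad(x\text{ and }T\text{ fixed}).
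\]
The function $D(2Kx/T)$ is smooth in $(x,\ka)$, even and $T$ periodic, so dotted profiles are also smooth, even and $T$ periodic. Only the profile equations are used along these curves, so it does not matter if $w$ exceeds $1$ at nearby values of $\ka$. Put
\[
A=K(K-E),\qquad B=K(E-rK),\qquad C=KE,\qquad W=AB+AC-BC.
\]

\begin{lemma}\label{halphen}
We have $\dot C=K^2(E^2-rK^2)$ and
\begin{gather}
\dot A-\dot B=2AB,\qquad \dot A-\dot C=2AC,\qquad \dot B+\dot C=2BC,\label{DH}\\
\dot A-\dot B-\dot C=W,\qquad \dot W=6ABC.\label{W}
\end{gather}
The functions $A$, $B$, $C$, $A-B$, $W$ and $\dot C$ are positive for $0<\ka<1$.
\end{lemma}

\begin{proof}
The formula for $\dot C$ follows from \eqref{KE}. Since $A+C=K^2$ and $C-B=rK^2$, it can be written as $\dot C=AB+BC-AC$, and \eqref{KE} also gives
\[
\dot A+\dot C=2B(A+C),\qquad \dot C-\dot B=-2A(C-B).
\]
These three relations yield \eqref{DH} and the first identity in \eqref{W}. Then
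\[
\dot W=A(\dot B+\dot C)+B(\dot A-\dot C)+C(\dot A-\dot B)=6ABC.
\]
Since $r<D^2<1$ on $(0,K)$, we have $A,B,C>0$. Thus $A-B$ and $W$ are strictly increasing, and both vanish at $\ka=0$. Finally, the Cauchy-Schwarz inequality gives $\sqrt r\,K=\int_0^KD(y)D(K-y)\,dy<E$, so $\dot C>0$.
\end{proof}

\section{The Boussinesq equation: proof of Theorems \ref{t1} and \ref{t2}}\label{sec:bous}

In the variable $y=\al x$ we have $\cL=\al^2\Lambda_2$ for $p=3$ and $\cL=\al^2\Lambda_3$ for $p=2$. Since $\dpr{\ch z}{z}=\dpr{\cL z'}{z'}$, Lemma \ref{lame} gives (i) and (ii), with $\Phi_0=\vp-\overline\vp$.

Differentiating \eqref{prof} along the family gives $\cL\dot\vp=-\dot w\vp$. For $p=3$ the mean $\overline\vp=\pm\sqrt2\pi/T$ does not depend on $\ka$, while for $p=2$ we have $\cL1=w-\vp$. In both cases, therefore,
\[
\cL\dot\Phi_0=-\dot s\,\vp+\text{const},\qquad\text{where}\quad s=w-\overline\vp.
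\]
We check below that $\dot s>0$ and $\dot P>0$. Then the odd function $\chi=\p_x^{-1}\dot\Phi_0/\dot s$ satisfies $\ch\chi=\Phi_0'$ and $d=\dot P/(2\dot s)>0$. So (iii) holds, and stability is equivalent to \eqref{m} with
\begin{equation}\label{slope}
m=\frac{2P\dot s}{w\dot P}.
\end{equation}

\subsection{The case $p=3$}
By \eqref{wave3} and \eqref{KE},
\[
w=\frac{4\si K^2}{T^2}=\frac{4(A-B+2C)}{T^2},\qquad P=\frac{8C-2\pi^2}{T}.
\]
Lemma \ref{halphen} gives $\dot s=\dot w=8(AB+\dot C)/T^2>0$ and $\dot P=8\dot C/T>0$. Since $AB+\dot C=K^3(\si E-2rK)$, we obtain
\[
m=\frac{(4C-\pi^2)(AB+\dot C)}{\si K^2\dot C}=M.
\]
This proves Theorem \ref{t1}. \qed

\subsection{The case $p=2$}\label{sec:p2}
We have $\overline{D^2}=E/K$, and averaging \eqref{power} with $j=2$ gives $3\overline{D^4}=2\si E/K-r$. Also $W=K^2(2\si EK-rK^2-3E^2)$. Hence, by \eqref{wave2},
\[
s=\frac{16(A-B-C)}{T^2},\qquad
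P=144\al^4T\Big(\overline{D^4}-\frac{E^2}{K^2}\Big)=\frac{768\,W}{T^3}.
\]
By \eqref{W}, $\dot s=16W/T^2>0$ and $\dot P/P=6ABC/W>0$. Therefore
\[
m=\frac{W^2}{3K^2\sqrt{1-\ka^2+\ka^4}\,ABC}=\widetilde F.
\]
This proves Theorem \ref{t2}. \qed

\medskip
\noindent{\bf Remark.} To compare with \cite{HSS}, put $\Omega=T^2w=16K^2\sqrt{1-\ka^2+\ka^4}$. The functions $F$ and $G$ of that paper are $F=T^2\overline\vp$ and $G=(\Omega\,d\Omega/d\ka)^{-1}$. The latter is finite, since $\Omega\dot\Omega=256K^4(B-r^2A+\ka^4C)$ and $E>\sqrt rK$ gives $B>\sqrt rA$. With $\theta=\dot F/\dot\Omega$, the function in \cite[Theorem 2]{HSS} reads
\[
\frac{2F-F^2/\Omega}{F+\Omega\theta+\Omega\theta^2/(1-\theta)}
=\frac{2F-F^2/\Omega}{F+\Omega\dot F/(\dot\Omega-\dot F)}.
\]
Averaging \eqref{prof} gives $T^3P=2\Omega F-F^2$, and $T^2s=\Omega-F$. So the numerator is $TP/w$ and the denominator is $T\dot P/(2\dot s)$. Their quotient is \eqref{slope}, which equals our $\widetilde F$.

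\section{The KGZ system: proof of Theorem \ref{t3}}\label{sec:kgz}

Completing the square in \eqref{Hk} gives, for $\Phi=(v,z)$,
\[
\dpr{\ch\Phi}{\Phi}=\dpr{\cL v}{v}+w\Big\|z'+\frac{\vp v}{w}\Big\|^2,\qquad
\cL=-w\p_x^2+1-\frac{3\vp^2}{2w}=w\al^2\Lambda_2 .
\]
By Lemma \ref{lame}, this form is nonnegative on $X_+$ and vanishes there exactly on the multiples of $\Phi_0=(\vp',\psi-\overline\psi)$. A subspace of $X_-$ on which it is negative definite is mapped injectively by $\Phi\mapsto v$ to a space of even functions on which $\cL$ is negative definite. So (i) and (ii) hold.

For (iii), we deform the wave in such a way that both $T$ and $\overline\psi$ stay fixed. With $\al=2K/T$, set
\[
w=\frac{\gamma}{A-B},\qquad \vp=2w\al D(\al x),\qquad \psi=-1+w\al^2\big(\si-2D^2(\al x)\big).
\]
Choose the constant $\gamma>0$ so that $w=1-c^2$ at the given modulus, where we then recover \eqref{wavek}. These functions solve \eqref{profk} for every $\ka$, and
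\[
\overline\psi=-1+\frac{4\gamma}{T^2},\qquad \frac{\dot w}{w}=-\frac{2AB}{A-B}\neq0 .
\]
In particular, $\dot\psi$ has mean zero. Differentiating \eqref{profk} gives
\[
\ch(\dot\vp,\p_x^{-1}\dot\psi)=\dot w\,(\vp'',\psi')=\dot w\,\Phi_0'.
\]
Thus $\chi=(\dot\vp,\p_x^{-1}\dot\psi)/\dot w\in X_-$ solves $\ch\chi=\Phi_0'$. Since $\chi'=\dot\Phi_0/\dot w$, we have $d=\dot P/(2\dot w)$.

By \eqref{dn}, $(D')^2+D^4=\si D^2-r$. So, along the whole curve,
\[
P=\|\vp'\|^2+\|\psi-\overline\psi\|^2
=4w^2\al^4T\Big(\si\frac EK-r-\frac{E^2}{K^2}\Big)=\frac{64\gamma^2}{T^3}\,\frac{AB}{(A-B)^2}.
\]
The last two equations in \eqref{DH} give $A\dot B-\dot AB=-(A+B)\dot C$. Hence
\[
\frac{\dot P}{P}=\frac{(A+B)(A\dot B-\dot AB)}{AB(A-B)}=-\frac{(A+B)^2\dot C}{AB(A-B)}.
\]
As $A+B=\ka^2K^2$, we conclude that
\[
\frac{wd}{P}=\frac{w\dot P}{2\dot wP}=\frac{(A+B)^2\dot C}{4A^2B^2}=N>0.
\]
So (iii) holds, and Proposition \ref{prop} applies with $m=1/N$. The wave is linearly stable if and only if $c^2\ge1/(1+4N)$. \qed

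\begin{thebibliography}{99}

\bibitem{Ar} L. K. Arruda, \emph{Nonlinear stability properties of periodic travelling wave solutions of the classical Korteweg-de Vries and Boussinesq equations}, Port. Math. 66 (2009), 225--259.

\bibitem{BMR} S. Benzoni-Gavage, C. Mietka, L. M. Rodrigues, \emph{Co-periodic stability of periodic waves in some Hamiltonian PDEs}, arXiv:1505.01382.

\bibitem{BS} J. L. Bona, R. L. Sachs, \emph{Global existence of smooth solutions and stability of solitary waves for a generalized Boussinesq equation}, Comm. Math. Phys. 118 (1988), 15--29.

\bibitem{BJK} J. Bronski, M. A. Johnson, T. Kapitula, \emph{An instability index theory for quadratic pencils and applications}, arXiv:1207.3764.

\bibitem{BF} P. F. Byrd, M. D. Friedman, \emph{Handbook of Elliptic Integrals for Engineers and Scientists}, 2nd ed., Springer, 1971.

\bibitem{CL} E. A. Coddington, N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

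\bibitem{GSS} M. Grillakis, J. Shatah, W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. 74 (1987), 160--197.

\bibitem{HSS} S. Hakkaev, M. Stanislavova, A. Stefanov, \emph{Linear stability analysis for periodic traveling waves of the Boussinesq equation and the KGZ system}, arXiv:1202.2133.

\bibitem{LZ1} Z. Lin, C. Zeng, \emph{Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs}, arXiv:1703.04016.

\bibitem{LZ2} Z. Lin, C. Zeng, \emph{Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars}, arXiv:2005.00973.

\bibitem{Oh} Y. Ohyama, \emph{Differential relations of theta functions}, Osaka J. Math. 32 (1995), 431--450.

\bibitem{SS} M. Stanislavova, A. Stefanov, \emph{Linear stability analysis for traveling waves of second order in time PDE's}, arXiv:1108.2417.

\bibitem{VK} N. G. Vakhitov, A. A. Kolokolov, \emph{Stationary solutions of the wave equation in a medium with nonlinearity saturation}, Radiophys. Quantum Electron. 16 (1973), 783--789.

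\end{thebibliography}

\end{document}
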